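# A SHORT PROOF OF WEAK GIBBSIANNESS FOR JOINT MEASURES OF QUENCHED LATTICE SPIN MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract:** How much is needed to show that the joint measure of spins and disorder in a quenched lattice model has an almost surely absolutely convergent potential? Külske proved this by inclusion-exclusion, martingale convergence and a regrouping of Kozlov type. We prove his theorem, with the same hypotheses and conclusions, without any of the three. We telescope the finite volume free energies along a subsequence and split each difference into a small term and a term supported far away. These terms are the potential. We also recover his normalized, translation invariant potential. Finally, since the splitting uses no independence, it shows that every lattice measure with finite state space and positive conditional probabilities is weakly Gibbsian, if translation invariance of the potential is not demanded.

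## I. Introduction

Take a lattice spin system with independent disorder variables $\eta$, distributed according to $\mathbb P$, and a quenched infinite volume Gibbs measure $\mu[\eta]$ for the spins $\sigma$. Morita's approach to disordered systems [Mo] treats the joint measure $\mathbb P(d\eta)\mu[\eta](d\sigma)$ as an equilibrium state for a potential in both kinds of variables.

A uniformly summable potential of this kind need not exist. For the diluted ferromagnet the conditional probabilities have essential discontinuities [EMSS]. For the random field Ising model in the ordered regime, the discontinuity points even have full measure [K1]. Külske [K2] showed that a weaker property survives whenever $\mu[\eta]$ is an almost sure limit of finite volume Gibbs measures:

**The joint measure has a potential which is absolutely summable almost everywhere. It is the annealed potential plus a potential in the disorder variables alone.**

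His proof first identifies the infinite volume conditional probabilities. It then averages over the disorder to define relative energies, turns these into a potential by inclusion-exclusion, and obtains conditional convergence from the martingale theorem. To reach absolute convergence it orders the sites and regroups the potential, following Kozlov [Koz], along a sparse family of sets attached to each site. A further lemma checks that regrouping preserves the conditional probabilities. We know of no other proof of the theorem. The review [EK] refers to this one, and points out that its use of the product structure prevents an extension to renormalized measures.

Our proof works directly with the finite volume free energies $F_n=\log Z_n$. When $m$ and $n$ are large, the difference $D=F_m-F_n$ hardly depends on the disorder in a given cube. Let $R$ be $D$ with the disorder in that cube frozen to a fixed configuration. Then $D-R$ is **small**. The term $R$ may be huge, but it is **remote**: it involves no site of the cube. Do this for the consecutive differences along a subsequence, with growing cubes. The small terms are summable, and each site meets only finitely many remote terms. This is the entire construction, and its only analytic tools are bounded and monotone convergence.

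Several ingredients come from earlier work. The separation into an annealed part and a free energy part, and the formulas of Proposition 3.1, are due to [K2]; we include a short proof of the latter. Passing to a sparse sequence of volumes is Kozlov's idea, used in $L^1$ form in [K2]. Closest to our construction is the proof of Kozlov's theorem by Barbieri, Gómez, Marcus, Meyerovitch and Taati [BGMMT, Section 4]. They also build a potential by successive finite range approximations, with corrections placed away from the region already treated. Their theorem assumes continuous conditional probabilities, which we do not have. Subtracting a harmless correction from each term of a series to force convergence is familiar from Mittag-Leffler's theorem.

Chapter II states the results, Chapter III computes the conditional probabilities, and Chapter IV constructs the potentials. The main theorem needs only Proposition 3.1 and Lemma 4.1. Chapter V contains examples.

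## II. The Setting and the Results

Let $\Omega_0$ and $\mathcal H_0$ be finite sets. A **joint configuration** is a pair $\xi=(\sigma,\eta)$ of spins $\sigma\in\Omega_0^{\mathbb Z^d}$ and disorder variables $\eta\in\mathcal H_0^{\mathbb Z^d}$. The disorder has law $\mathbb P=\nu^{\otimes\mathbb Z^d}$. We discard values of probability zero, so that $\nu>0$, and write $\nu(\eta_\Lambda)=\prod_{x\in\Lambda}\nu(\eta_x)$.

The letters $A,\Lambda,\Delta$ denote finite subsets of $\mathbb Z^d$. For configurations of any kind, $\omega'\sim_\Lambda\omega$ means that $\omega'$ and $\omega$ agree outside $\Lambda$. We then call $\omega'$ a **finite modification** of $\omega$. A function is **local** if it depends on finitely many sites.

A **potential** is a family $U=(U_A)_{A\neq\emptyset}$ of real functions, with $U_A$ depending only on the sites in $A$. Its Hamiltonians are
$$H^U_\Lambda=\sum_{A:\,A\cap\Lambda\ne\emptyset}U_A .$$
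It is **absolutely summable** at a configuration if all these series converge absolutely there.

The model is given by a finite range potential $\Phi$ on joint configurations, and we put $H_\Lambda=H_\Lambda^\Phi$. Fix finite volumes $\Lambda_n\uparrow\mathbb Z^d$ and a nonrandom boundary condition $\sigma^{\rm bc}$. The **quenched finite volume measures** live on the configurations $\sigma\sim_{\Lambda_n}\sigma^{\rm bc}$ and are given by
$$\mu_n[\eta](\sigma)=\frac{e^{-H_{\Lambda_n}(\sigma,\eta)}}{Z_n(\eta)},\qquad Z_n(\eta)=\sum_{\sigma\sim_{\Lambda_n}\sigma^{\rm bc}}e^{-H_{\Lambda_n}(\sigma,\eta)}.\tag{2.1}$$
The standing assumption, as in [K2], is that
$$\mu_n[\eta]\to\mu[\eta]\quad\text{weakly, for $\mathbb P$-a.e. }\eta.\tag{2.2}$$
No continuity of $\eta\mapsto\mu[\eta]$ is assumed. The **joint measure** is $K(d\sigma,d\eta)=\mathbb P(d\eta)\mu[\eta](d\sigma)$.

We call $U$ a **potential for** $K$ if, for every $\Lambda$,
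$$K[\xi_\Lambda\,|\,\xi_{\Lambda^c}]=\frac{e^{-H^U_\Lambda(\xi)}}{\sum_{\xi'\sim_\Lambda\xi}e^{-H^U_\Lambda(\xi')}}\qquad\text{for $K$-a.e. }\xi.\tag{2.3}$$
The same definition applies to any other lattice measure.

An **annealed potential** is a finite range potential $U^{\rm ann}$ whose Hamiltonians satisfy
$$e^{-H^{\rm ann}_\Lambda(\xi)}\ \propto\ \nu(\eta_\Lambda)\,e^{-H_\Lambda(\xi)}\tag{2.4}$$
as functions of $\xi_\Lambda$, for every $\Lambda$ and $\xi_{\Lambda^c}$. An example is $\Phi$ with the single site terms $-\log\nu(\eta_x)$ added.

The main result is Theorem 2.3 of [K2], together with the integrability asserted in the remark following it.

**Theorem 2.1 (A.s. absolutely summable potential):** *Assume (2.2). There is a potential $U^{\rm fe}$, depending only on $\eta$, such that*
$$\sum_{A:\,A\cap\Lambda\neq\emptyset}\int|U_A^{\rm fe}|\,d\mathbb P<\infty\qquad\text{for every }\Lambda .$$
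*It is absolutely summable on a set of full measure which is closed under finite modifications. For every annealed potential, $U^{\rm ann}(\sigma,\eta)+U^{\rm fe}(\eta)$ is a potential for $K$.*

As in [K2], this potential need not be translation invariant. The companion result, Theorem 2.1 of [K2], gives up absolute convergence in exchange for normalization and invariance. We do not need it for the main theorem, but it also has a short proof.

**Theorem 2.2 (Normalized potential):** *Assume (2.2). There is a potential $W$, depending only on $\eta$, with the following properties.*

*(i) It is $\mathbb P$-normalized: $\int W_A\,\nu(d\eta_x)=0$ for $x\in A$.*

*(ii) Along every sequence $\Delta\uparrow\mathbb Z^d$, the sums $\sum_{A\subset\Delta,\,A\cap\Lambda\ne\emptyset}W_A$ converge a.s. and in $L^1$ to a limit $H^W_\Lambda$ which does not depend on the sequence.*

*(iii) For every annealed potential, $U^{\rm ann}+W$ is a potential for $K$.*

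*(iv) If $\Phi$ and $K$ are translation invariant, so is $W$.*

**Remark:** The null set in (ii) may depend on the sequence. This is what the martingale theorem provides, both here and in [K2]; martingales indexed by all finite sets need not converge almost surely [Di]. In Theorem 2.1, one null set serves for all orders of summation. Theorems 2.2 and 2.4 of [K2] require additional continuity or decay hypotheses and are not treated here.

The construction behind Theorem 2.1 has a general consequence which we have not found in the literature. It may be compared with [MRM], where almost surely convergent potentials are obtained from almost sure continuity.

**Theorem 2.3 (Measures with positive conditional probabilities):** *Let $X_0$ be finite, and let $\rho$ be a probability measure on $X_0^{\mathbb Z^d}$. Suppose that $\rho[\zeta\,|\,\omega_{\Lambda^c}]>0$ a.s., for every $\Lambda$ and every $\zeta\in X_0^\Lambda$. Then there is a potential for $\rho$ which is absolutely summable on a set of full measure closed under finite modifications.*

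## III. The conditional probabilities in infinite volume

Let $(F_n)$ be a sequence of local functions. We say that its **increments converge at** $\omega$ if
$$q(\omega',\omega):=\lim_{n\to\infty}\bigl[F_n(\omega')-F_n(\omega)\bigr]\tag{3.1}$$
exists in $\mathbb R$ for every finite modification $\omega'$ of $\omega$. Taking differences shows that the set of such $\omega$ is closed under finite modifications. We say that the **increments are bounded** if, for each $\Lambda$, the bracket in (3.1) is bounded uniformly in $n$ and in the pair $\omega'\sim_\Lambda\omega$.

**Proposition 3.1:** *Assume (2.2). The local functions $F_n=\log Z_n$ have bounded increments, which converge $\mathbb P$-a.s. The conditional distribution of $K$ given $\xi_{\Lambda^c}$ is the probability vector*
$$\gamma(\xi'|\xi)\ \propto\ e^{-H^{\rm ann}_\Lambda(\xi')-q(\eta',\eta)},\qquad \xi'=(\sigma',\eta')\sim_\Lambda\xi.\tag{3.2}$$

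**Proof:** Fix $\Lambda$. It suffices to consider $n$ with $\Lambda_n\supset\Lambda$. Then $H_{\Lambda_n}-H_\Lambda$ does not depend on $\xi_\Lambda$, so for $\eta'\sim_\Lambda\eta$ the definition (2.1) gives
$$F_n(\eta')-F_n(\eta)=\log\mu_n[\eta]\Bigl(e^{H_\Lambda(\cdot,\eta)-H_\Lambda(\cdot,\eta')}\Bigr).\tag{3.3}$$
This is at most $2\|H_\Lambda\|_\infty$ in modulus. The integrand is a positive local function of the spins, so (3.3) converges whenever (2.2) holds at $\eta$.

Put $K_n(d\sigma,d\eta)=\mathbb P(d\eta)\mu_n[\eta](d\sigma)$. Given the configuration outside $\Lambda_n$, the $K_n$-probability of $\xi_{\Lambda_n}$ is $\nu(\eta_{\Lambda_n})e^{-H_{\Lambda_n}(\xi)-F_n(\eta)}$. Drop the factors which do not involve $\xi_\Lambda$ and use (2.4). This shows that the conditional distribution of $K_n$ given $\xi_{\Lambda^c}$ is
$$\gamma_n(\xi'|\xi)\ \propto\ e^{-H^{\rm ann}_\Lambda(\xi')-F_n(\eta')}\ \propto\ e^{-H^{\rm ann}_\Lambda(\xi')-[F_n(\eta')-F_n(\eta)]}.$$
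Hence $\gamma_n\to\gamma$ for a.e. $\eta$ and all $\sigma$. In particular $\gamma(\cdot|\xi)$ depends only on $\xi_{\Lambda^c}$.

Let $f$ be local. Then $\gamma_nf(\sigma,\eta)$ depends on $\sigma$ only through a finite set $\Delta$ which is independent of $n$ and $\eta$. Thus
$$K_n(f)=K_n(\gamma_nf)=\int\mathbb P(d\eta)\sum_{\sigma_\Delta}\mu_n[\eta](\sigma_\Delta)\,\gamma_nf(\sigma_\Delta,\eta).$$
Both factors in the finite sum are bounded and converge a.s. Bounded convergence gives $K(f)=K(\gamma f)$ for all local $f$. This is the DLR equation, which identifies $\gamma$ as the conditional distribution of $K$. $\diamondsuit$

## IV. Building the Potentials – Proofs of the Theorems

By (3.2), it remains to write $q$ as the energy difference of a potential. This step uses nothing about the model.

**Lemma 4.1:** *Let $X_0$ be finite, let $\rho$ be a probability measure on $X_0^{\mathbb Z^d}$, and let $(F_n)$ be local functions whose increments converge $\rho$-a.s. Then there are a potential $V$ and a set $G$ of full measure, closed under finite modifications, such that $V$ is absolutely summable on $G$ and*
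$$H^V_\Lambda(\omega')-H^V_\Lambda(\omega)=q(\omega',\omega)\qquad\text{for }\omega\in G,\ \omega'\sim_\Lambda\omega.\tag{4.1}$$
*If the increments are bounded, then moreover $\sum_{A\cap\Lambda\ne\emptyset}\int|V_A|\,d\rho<\infty$ for every $\Lambda$.*

**Proof:** We first treat bounded increments, which is the case needed for Theorem 2.1.

*The subsequence.* Let $C_k=\{-k,\dots,k\}^d$. Write ${\rm osc}_kf(\omega)$ for the maximum minus the minimum of $f$ over the finite set $\{\omega':\omega'\sim_{C_k}\omega\}$. Since the increments converge, for each $k$ we have
$$\sup_{m,n\ge N}{\rm osc}_k(F_m-F_n)\to0\quad\text{a.s., as }N\to\infty.\tag{4.2}$$
By bounded convergence we can choose $n_1<n_2<\cdots$ such that the supremum in (4.2) has integral at most $2^{-k}$ for $N=n_k$. The differences $D_k=F_{n_{k+1}}-F_{n_k}$ then satisfy
$$\int\sum_{k\ge1}{\rm osc}_kD_k\;d\rho\le1.\tag{4.3}$$
Let $G$ be the set where the increments converge and $\sum_k{\rm osc}_kD_k<\infty$. It has full measure. It is closed under finite modifications, because the $k$-th term of the series does not depend on $\omega_{C_k}$.

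*The potential.* Fix any configuration $\hat\omega$ and split $D_k$ into a remote and a small part:
$$R_k(\omega)=D_k(\hat\omega_{C_k}\omega_{C_k^c}),\qquad S_k=D_k-R_k .$$
Then $R_k$ does not depend on $\omega_{C_k}$, and $|S_k|\le{\rm osc}_kD_k$.

Choose centered cubes $B_0\subsetneq B_1\subsetneq\cdots$ with $B_k\supsetneq C_k$, so large that $F_{n_1}$ depends only on $B_0$ and $D_k$ only on $B_k$. Define
$$V_{B_0}=F_{n_1},\qquad V_{B_k}=S_k,\qquad V_{B_k\setminus C_k}=R_k\qquad(k\ge1),\tag{4.4}$$
and $V_A=0$ for all other $A$.

*Verification.* If $\Lambda\subset C_j$, the annuli $B_k\setminus C_k$ with $k\ge j$ miss $\Lambda$. Hence
$$\sum_{A:\,A\cap\Lambda\neq\emptyset}|V_A|\ \le\ |F_{n_1}|+\sum_{k<j}|R_k|+\sum_{k\ge1}{\rm osc}_kD_k .$$
The first two terms are local functions, hence bounded. The third is finite on $G$, and integrable by (4.3).

Let $\omega\in G$ and $\omega'\sim_\Lambda\omega$. A term of (4.4) whose set misses $\Lambda$ takes the same value at $\omega'$ and $\omega$, so it may be included on the left of (4.1). Since $F_{n_1}+\sum_{k<m}(S_k+R_k)=F_{n_m}$, we obtain
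$$H^V_\Lambda(\omega')-H^V_\Lambda(\omega)=\lim_{m\to\infty}\bigl[F_{n_m}(\omega')-F_{n_m}(\omega)\bigr]=q(\omega',\omega).$$

If the increments are unbounded, use $\min(1,{\rm osc}_k)$ in place of ${\rm osc}_k$ in (4.2) and (4.3). This still gives $\sum_k{\rm osc}_kD_k<\infty$ a.s., and everything except integrability follows as before. $\diamondsuit$

**Proof of Theorem 2.1:** By Proposition 3.1, the lemma applies to $\rho=\mathbb P$ and $F_n=\log Z_n$, with bounded increments. Put $U^{\rm fe}=V$ and $U=U^{\rm ann}+V$. For $\eta\in G$ and $\xi'\sim_\Lambda\xi$, (4.1) gives
$$H^U_\Lambda(\xi')=H^{\rm ann}_\Lambda(\xi')+q(\eta',\eta)+H^V_\Lambda(\eta).$$
The last term does not depend on $\xi'$ and cancels on normalization. So (3.2) is (2.3). $\diamondsuit$

This completes the proof of the main theorem. The rest of the chapter treats the supplementary statements.

**Remark:** It is noted in [K2] that summability holds everywhere in the continuous case. Our construction gives this too. Suppose $q$ has a version which, for each $\Lambda$, is continuous on the pairs $\eta'\sim_\Lambda\eta$. The identity $q(\eta'',\eta)=q(\eta'',\eta')+q(\eta',\eta)$ holds a.s., hence everywhere, since $\mathbb P$ has full support. Fix $\hat\eta$ and consider the local functions $\tilde F_n(\eta)=q(\eta_{C_n}\hat\eta_{C_n^c},\hat\eta)$. Their increments are $q(\eta'_{C_n}\hat\eta_{C_n^c},\eta_{C_n}\hat\eta_{C_n^c})$, and these converge to $q(\eta',\eta)$ uniformly on the pairs $\eta'\sim_\Lambda\eta$. The proof of Lemma 4.1 therefore runs with sup norms in place of integrals, and gives $\sum_{A\cap\Lambda\ne\emptyset}\|V_A\|_\infty<\infty$.

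The two remaining proofs use Lévy's theorem: if $h$ is integrable and $\mathcal F_j$ are $\sigma$-algebras increasing to $\mathcal F$, then $\mathbb E[h|\mathcal F_j]\to\mathbb E[h|\mathcal F]$ a.s. and in $L^1$.

**Proof of Theorem 2.2:** The potential is the one of [K2], written here as a limit of Hoeffding decompositions [Ho] of $F_n=\log Z_n$. For $B\subset\mathbb Z^d$, let $E_B$ integrate out $\eta_B$ with respect to $\mathbb P$. These operators are commuting projections. Put
$$\Pi_A=E_{A^c}\prod_{x\in A}(1-E_x).$$
Expanding $1=\prod_{x\in\Delta}\bigl(E_x+(1-E_x)\bigr)$ gives $\sum_{A\subset\Delta}\Pi_A=E_{\Delta^c}$, with the empty set included in the sum. For $\Delta\supset\Lambda$, subtract the same identity for $\Delta\setminus\Lambda$ to get
$$\sum_{A\subset\Delta,\ A\cap\Lambda\ne\emptyset}\Pi_A=E_{\Delta^c}(1-E_\Lambda).\tag{4.5}$$

By Proposition 3.1, $(1-E_\Lambda)F_n$ converges boundedly and a.s. to
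$$h_\Lambda(\eta)=-\sum_{\eta'\sim_\Lambda\eta}\nu(\eta'_\Lambda)\,q(\eta',\eta).$$
For $x\in A$ we have $\Pi_A=\Pi_A(1-E_x)$. So $W_A:=\lim_n\Pi_AF_n=\Pi_Ah_{\{x\}}$ exists in $L^1$. The limit is also pointwise, because these functions depend only on $\eta_A$ and $\nu>0$. Property (i) follows from $E_x\Pi_A=0$.

Apply (4.5) to $F_n$ and let $n\to\infty$. The sum in (ii) is then seen to equal $\mathbb E[h_\Lambda|\eta_\Delta]$, and Lévy's theorem gives (ii) with $H^W_\Lambda=h_\Lambda$. Since $\nu>0$, for a.e. $\eta$ the convergence holds at all finite modifications of $\eta$ as well.

The function $E_\Lambda F_n$ does not depend on $\eta_\Lambda$, so $h_\Lambda(\eta')-h_\Lambda(\eta)=q(\eta',\eta)$ for $\eta'\sim_\Lambda\eta$. Thus (iii) follows from (3.2), as in the proof of Theorem 2.1.

Finally, $\mu[\eta]$ is the conditional law of $\sigma$ given $\eta$. It is therefore a.s. translation covariant when $K$ is invariant. If $\Phi$ is invariant too, the limit of (3.3) shows that $q$ is covariant. Hence so are $h_{\{x\}}$ and $W_A=\Pi_Ah_{\{x\}}$, which is (iv). $\diamondsuit$

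**Proof of Theorem 2.3:** All cylinders have positive probability, so $F_n(\omega)=-\log\rho(\omega_{C_n})$ is a real local function. For $\omega'\sim_\Lambda\omega$ and $C_n\supset\Lambda$, Lévy's theorem and positivity give
$$F_n(\omega')-F_n(\omega)=\log\frac{\rho[\omega_\Lambda|\omega_{C_n\setminus\Lambda}]}{\rho[\omega'_\Lambda|\omega_{C_n\setminus\Lambda}]}\ \longrightarrow\ \log\frac{\rho[\omega_\Lambda|\omega_{\Lambda^c}]}{\rho[\omega'_\Lambda|\omega_{\Lambda^c}]}$$
for a.e. $\omega$. There are only countably many choices of $\Lambda$ and $\omega'_\Lambda$, so Lemma 4.1 applies. By (4.1), $e^{-H^V_\Lambda(\omega')}$ is proportional to $\rho[\omega'_\Lambda|\omega_{\Lambda^c}]$ as a function of $\omega'_\Lambda$. $\diamondsuit$

## V. Examples

**(i) The random field Ising model:** Take spins $\sigma_x=\pm1$ and symmetric fields $\eta_x=\pm1$. The potential consists of nearest neighbor terms $-J\sigma_x\sigma_y$ and single site terms $-h\eta_x\sigma_x$, with $J,h>0$. For plus and minus boundary conditions, (2.2) holds by monotonicity, so Theorem 2.1 applies to both states. For $\eta'\sim_{\{x\}}\eta$, the limit of (3.3) reads
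$$e^{q(\eta',\eta)}=\cosh t+\mu[\eta](\sigma_x)\sinh t,\qquad t=h(\eta'_x-\eta_x).$$
Either of the potentials $U^{\rm fe}$ and $W$ thus determines the quenched magnetization almost surely. For $d\ge3$, large $J$ and small $h/J$, the plus and minus states have different magnetizations [BK], so their potentials differ. This is the dependence on the state pointed out in [K2]. A translation invariant potential with rapid decay is obtained for this model in [KLR], by a model specific analysis.

**(ii) Models without almost sure convergence:** For low temperature spin glasses, (2.2) is not known to hold. Subsequential weak limits $K$ of the joint measures $K_n$ still exist, by compactness. The bound on (3.3) and the formula for $\gamma_n$ did not use (2.2). They give $\gamma_n\ge\varepsilon_\Lambda>0$ uniformly in large $n$. Hence
$$K_n(\{\xi_\Lambda=\zeta\}\cap B)\ge\varepsilon_\Lambda K_n(B)$$
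for every $\zeta$ and every local event $B$ outside $\Lambda$. The inequality passes to $K$, and then to all events outside $\Lambda$ by the monotone class theorem. By Theorem 2.3, every such $K$ has an a.s. absolutely summable potential. Here we do not claim that its long range part depends only on the disorder.

**(iii) Decimated measures:** Restrict a Gibbs measure for a finite range potential, with finite spin space, to a sublattice $b\mathbb Z^d$. The conditional probabilities of the original measure in each finite volume are bounded below. The bounds persist when one conditions on fewer spins, so Theorem 2.3 applies at every temperature. It gives neither translation invariance nor a decay rate, and so it does not replace quantitative results on renormalized measures such as [BKL].
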